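# The Chern-Weil construction for arbitrary extensions of Lie-Rinehart algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chern-Weil map with values in triple cohomology is constructed for every extension of Lie-Rinehart algebras over every commutative ring. The extension need not admit a connection. In characteristic zero this map is the only natural extension of the classical one. This follows from a theorem of Kan-Thurston type: every Lie-Rinehart algebra is a quotient of one which is projective as a module and has the same cohomology. Examples show that neither of the two customary cohomology theories can serve as target, and that uniqueness can fail in every prime characteristic.

## Introduction

Throughout, $A$ is a commutative algebra over a commutative ring $R$. Consider an extension
$$\mathbf e\colon\quad 0\to K\to L\xrightarrow{\ \pi\ }Q\to 0\tag{0.1}$$
of $(R,A)$-Lie algebras. A *connection* is an $A$-linear section of $\pi$. Evaluating invariant polynomials on its curvature yields characteristic classes. This was done by Teleman [15] for transitive Lie algebroids and by Lecomte [11] for Lie algebras. For any extension (0.1) which admits a connection, Huebschmann [5, Theorem 3.8] obtained a Chern-Weil map
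$$\operatorname{Hom}_A(\Sigma'_A[s^2K],A)^L\longrightarrow H^{2*}(\operatorname{Alt}_A(Q,A)),\tag{0.2}$$
where $\Sigma'_A$ denotes symmetric tensors. The later treatments of Kotov and Strobl [10] and Wagner [16] also start from a section. In the presence of singularities there may be no section, even locally. The action of the rotation algebra on 3-space already gives an example.

We remove the hypothesis that a connection exist. For every extension (0.1) and every coefficient module $M$ we construct a natural and multiplicative map
$$w_{\mathbf e}\colon \operatorname{Hom}_A(\Gamma^kK,M)^L\longrightarrow \mathbb H^{2k}(Q,M),\tag{0.3}$$
which is given by the curvature whenever there is a connection (Theorem 3.1). Here $\Gamma$ refers to divided powers, and $\mathbb H$ is the triple cohomology of Casas, Ladra and Pirashvili [2]. It coincides with the target of (0.2) when $Q$ is projective over $A$.

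When $\mathbb Q\subseteq R$, both the target and the map are forced. We construct, functorially, an $A$-projective $(R,A)$-Lie algebra $TQ$ and a surjection $TQ\to Q$ which is an isomorphism on $\mathbb H^*$ (Theorem 4.1). Every extension of $Q$ acquires a connection over $TQ$. Hence (0.3) is the *only* natural extension of the classical Chern-Weil map.

These results are sharp in the following respects.

* Even over $\mathbb Q$, there is in general no natural Chern-Weil map for all extensions with values in $H^*(\operatorname{Alt}_A(Q,A))$ or in Rinehart's cohomology $\operatorname{Ext}^*_{U(A,Q)}(A,A)$.
* Over a general ring the change of target is needed even when connections exist. The map (0.2) can depend on the connection, contrary to the last assertion of [5, Theorem 3.8]. Its composite with the map to $\mathbb H$ never does.
* For every prime $p$ there are rings of characteristic $p$ over which Theorem 4.1 fails, and rings over which uniqueness fails.

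Section 1 recalls triple cohomology. Sections 2 and 3 construct (0.3) by applying a Weil complex to a simplicial resolution of $\mathbf e$. The Weil algebra comes from Cartan [1], and its simplicial use in the absence of a global connection from Kamber and Tondeur [7]. A connection-free Weil algebra for Atiyah sequences also occurs in unpublished work of Beilinson and Kazhdan.

Section 4 constructs $TQ$. The statement is modelled on the theorem of Kan and Thurston [8] for groups. The construction was suggested by the appearance of truncated Weil algebras in the cohomology of formal vector fields, due to Gel'fand and Fuks [3] and, for vector fields extended by Lie algebra valued functions, to Khoroshkin (see [9, §2.1]). Section 5 contains the examples.

## 1. Lie-Rinehart algebras and their cohomology

An $(R,A)$-*Lie algebra* is an $R$-Lie algebra $Q$ with an $A$-module structure and an $A$-linear Lie morphism $\rho\colon Q\to\operatorname{Der}_R(A)$ such that $[x,ay]=a[x,y]+x(a)y$, where $x(a)=\rho(x)(a)$. Morphisms are $A$-linear Lie morphisms compatible with $\rho$. Unless stated otherwise, *free* and *projective* refer to the underlying $A$-module.

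An $(A,Q)$-*module* is an $A$-module $M$ with a $Q$-action satisfying $(ax)m=a(xm)$ and $x(am)=a(xm)+x(a)m$. We regard it also as a module over any $(R,A)$-Lie algebra mapping to $Q$. The alternating $A$-multilinear forms $\operatorname{Alt}_A(Q,M)$ carry the Chevalley-Eilenberg differential $d$ and the shuffle product. We use the classical signs. Those of [5] give the same cocycles, coboundaries and products of even forms.

If an $R$-Lie algebra $\mathfrak g$ acts on $A$ by derivations, the *transformation algebra* $A\otimes_R\mathfrak g$ is the $(R,A)$-Lie algebra with bracket
$$[a\otimes x,b\otimes y]=ab\otimes[x,y]+a\,x(b)\otimes y-b\,y(a)\otimes x .$$
Let $\operatorname{Lie}(Q)$ be the free Lie ring on the set $Q$; it is a free abelian group. Put $GQ=A\otimes_{\mathbb Z}\operatorname{Lie}(Q)$, a transformation algebra. Then $G$ is the cotriple of the forgetful functor to sets over $\operatorname{Der}_R(A)$. The objects $G_nQ=G^{n+1}Q$ form a simplicial object augmented to $Q$, which has an extra degeneracy in the category of sets over $\operatorname{Der}_R(A)$.

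A *resolution* of $Q$ is a simplicial $(R,A)$-Lie algebra $F_\bullet$ with an augmentation $\epsilon$ to $Q$ whose chain complex is a projective resolution of the $A$-module $Q$. Thus $G_\bullet Q$ is a resolution. Let $C(F_\bullet,M)$ be the total complex of $\operatorname{Alt}_A(F_\bullet,M)$, with the Alexander-Whitney product, and put
$$\mathbb H^*(Q,M)=H^*C(G_\bullet Q,M).$$

**Lemma 1.1.** *A morphism of resolutions over the identity of $Q$ induces an isomorphism on $H^*C(-,M)$. For every resolution $F_\bullet$ there is an isomorphism $H^*C(F_\bullet,M)\cong\mathbb H^*(Q,M)$, natural in the augmented object $F_\bullet\to Q$.*

*Proof.* By the Dold-Kan correspondence, such a morphism is a homotopy equivalence of simplicial $A$-modules. It remains one after applying $\operatorname{Hom}_A(\Lambda^i(-),M)$, and the first claim follows by comparison of first quadrant double complexes. By the Eilenberg-Zilber theorem, the diagonal of $G_\bullet F_\bullet$ is a resolution of $Q$. It maps naturally to both $F_\bullet$ and $G_\bullet Q$. ∎

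In particular, when $R$ is a field, $\mathbb H$ is the theory of [2]. There are natural comparison maps
$$H^*(\operatorname{Alt}_A(Q,M))\xrightarrow{\ \alpha\ }\mathbb H^*(Q,M)\xleftarrow{\ \beta\ }\operatorname{Ext}^*_{U(A,Q)}(A,M),\tag{1.2}$$
where Ext is taken in the category of $(A,Q)$-modules. The map $\alpha$ is induced by $\epsilon$. The map $\beta$ exists because $\mathbb H^*(Q,-)$ is a $\delta$-functor with $\mathbb H^0(Q,M)=M^Q$. For projective $Q$ both are isomorphisms, by Lemma 1.1 and Rinehart's theorem [13] that $\operatorname{Alt}_A(Q,M)$ then computes Ext. For Lie algebras over rings, the corresponding homology theories are compared in [6].

A *free resolution* of the extension $\mathbf e$ is a simplicial extension
$$\mathbf e_\bullet\colon\quad 0\to K_\bullet\to L_\bullet\to Q_\bullet\to0,$$
augmented to $\mathbf e$, whose three terms are degreewise free resolutions. There is a functorial one, with $L_\bullet=G_\bullet L$ and $Q_\bullet=G_\bullet Q$. Indeed, $G$ takes a surjection $L\to Q$ to a surjection with the free kernel $A\otimes_{\mathbb Z}\ker(\operatorname{Lie}(L)\to\operatorname{Lie}(Q))$, and $K_\bullet$ resolves $K$ by the long exact sequence. The diagonal construction in Lemma 1.1 connects any free resolution of $\mathbf e$ with the functorial one.

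## 2. Invariant polynomials and the Weil complex

Let $\mathbf e$ be an extension (0.1) and $M$ an $(A,Q)$-module. Thus $K$ acts trivially on $A$ and on $M$. The divided power algebra $\Gamma K$ over $A$, see [14], has the diagonal
$$\gamma_k(y)\mapsto\sum_i\gamma_i(y)\otimes\gamma_{k-i}(y).$$
The algebra $L$ acts on it, compatibly with product and diagonal, by $x\gamma_k(y)=\gamma_{k-1}(y)[x,y]$. The *invariant polynomials* of degree $k$ are the elements of
$$I^k(\mathbf e,M)=\operatorname{Hom}_A(\Gamma^kK,M)^L .$$
The diagonal induces commutative products $I^k(\mathbf e,M)\otimes I^l(\mathbf e,M')\to I^{k+l}(\mathbf e,M\otimes_AM')$.

The *curvature* of a connection $\omega$ is $\Omega(x,y)=[\omega x,\omega y]-\omega[x,y]\in K$. Define $\Omega^{[k]}\in\operatorname{Alt}^{2k}_A(Q,\Gamma^kK)$ by the Pfaffian formula
$$\Omega^{[k]}(x_1,\dots,x_{2k})=\sum\pm\,\Omega(x_{i_1},x_{j_1})\cdots\Omega(x_{i_k},x_{j_k}),\tag{2.1}$$
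summed over the partitions of $\{1,\dots,2k\}$ into pairs. For $P\in I^k(\mathbf e,M)$ put $P(\Omega)=P\circ\Omega^{[k]}$.

The canonical map from $\Gamma^kK$ to the symmetric tensors in $K^{\otimes k}$ sends $\Omega^{[k]}$ to the $k$-th shuffle power of $\Omega$. So every element of the source of (0.2) defines an invariant polynomial $P$, and by [5, Lemma 3.15] its image under (0.2) is the class of $P(\Omega)$.

For the rest of this section suppose that $K$ and $L$ are free. Put
$$W^{i,j}(\mathbf e,M)=\operatorname{Alt}^i_A\bigl(L,\operatorname{Hom}_A(\Gamma^jK,M)\bigr),\qquad\text{in total degree } i+2j,$$
with the products induced by the shuffle product and the diagonal of $\Gamma K$. Let $d\colon W^{i,j}\to W^{i+1,j}$ be the Chevalley-Eilenberg differential. Choose a basis $(y_a)$ of $K$, with coordinate functions $u^a\in K^*=W^{0,1}(\mathbf e,A)$. Writing $\iota$ for contraction, put
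$$\delta=\sum_a u^a\,\iota(y_a)\colon W^{i,j}\to W^{i-1,j+1},\qquad D=d+\delta .$$
The sum is finite on any given arguments. Both $d$ and $\delta$ are derivations.

Give $W^{i,j}$ the topology of pointwise convergence, with $M$ discrete. The operators $d$, $\delta$ and the products are continuous, since each value of the output depends on finitely many values of the input. Monomials in coordinate functions are dual to the standard basis of $\Lambda^iL\otimes_A\Gamma^jK$. Hence the products
$$m\,\phi_1\cdots\phi_i\,\psi_1\cdots\psi_j,\qquad m\in M,\quad \phi_s\in L^*,\quad \psi_s\in K^*,\tag{2.2}$$
span a dense submodule. A continuous derivation is therefore determined by its values on $M$, $L^*$ and $K^*$. For instance, $\delta$ kills $M$ and $K^*$ and sends $\phi$ to $\phi|_K$. So it is independent of the basis and natural in $\mathbf e$.

**Lemma 2.3.** *We have $D^2=0$. The elements of $I^k(\mathbf e,M)\subseteq W^{0,k}$ are cocycles, and $\pi^*\colon\operatorname{Alt}_A(Q,M)\to W(\mathbf e,M)$ is a multiplicative chain map.*

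*Proof.* The operator $D^2$ is a continuous derivation, and $d^2=0$. Let $x\in L$ and $y\in K$. For $m\in M$ we have $(\delta dm)(y)=ym=0$. For $\phi\in L^*$,
$$(\delta d\phi)(x)(y)=d\phi(y,x)=-x\phi(y)+\phi[x,y]=-(d\delta\phi)(x)(y).$$
For $\psi\in K^*$ we have $\delta d\psi=-\sum u^au^b\,\psi[y_a,y_b]=0$, because the bracket is alternating. Hence $D^2=0$. The other claims are immediate. ∎

**Lemma 2.4.** *If $Q$ is free as well, $\pi^*$ is a quasi-isomorphism.*

*Proof.* Filter by $i+j$; the filtration is finite in each total degree. The associated graded complex $(W,\delta)$ is obtained by applying $\operatorname{Hom}_A(-,M)$ to the Koszul complex
$$\Lambda L\otimes\Gamma K\cong\Lambda Q\otimes\bigotimes_a\bigl(\Lambda[y_a]\otimes\Gamma[y_a]\bigr),\qquad \gamma_j(y_a)\mapsto y_a\otimes\gamma_{j-1}(y_a).$$
Each factor $\Lambda[y_a]\otimes\Gamma[y_a]$ is the direct sum of $A$ and a contractible complex. So the projection to $\Lambda Q$ is a homotopy equivalence. ∎

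**Lemma 2.5.** *A connection $\omega$ determines a chain map $\omega^*\colon W(\mathbf e,M)\to\operatorname{Alt}_A(Q,M)$ with $\omega^*\pi^*=\mathrm{id}$ and $\omega^*P=P(\Omega)$. It is natural for morphisms preserving connections.*

*Proof.* For $f\in W^{i,j}$, let $\omega^*f$ be the shuffle product of $f\circ\Lambda^i\omega$ and $\Omega^{[j]}$ under evaluation. This map is natural and continuous. It sends (2.2) to
$$m\,(\phi_1\omega)\cdots(\phi_i\omega)\,(\psi_1\Omega)\cdots(\psi_j\Omega),$$
so it is multiplicative. It remains to check $\omega^*D=d\omega^*$ on generators.

On $M$ this is clear. For $\phi\in L^*$, the definition of $\Omega$ gives $\omega^*d\phi=d(\phi\omega)-\phi\Omega$, while $\omega^*\delta\phi=\phi\Omega$. Hence the identity holds on all of $W^{*,0}$. Since $\mathbf e$ splits over $A$, every $\psi\in K^*$ has the form $\phi|_K=D\phi-d\phi$. The identity holds on $d\phi\in W^{2,0}$. It holds on $D\phi$ because $\omega^*DD\phi=0=dd\omega^*\phi=d\omega^*D\phi$. ∎

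## 3. The Chern-Weil construction

**Theorem 3.1.** *For every extension $\mathbf e$ of $(R,A)$-Lie algebras and every $(A,Q)$-module $M$ there are $R$-linear maps*
$$w_{\mathbf e}\colon I^k(\mathbf e,M)\longrightarrow\mathbb H^{2k}(Q,M),\qquad k\ge0,$$
*with the following properties.*

(a) *They are natural in $\mathbf e$ and $M$. In particular they depend only on the congruence class of $\mathbf e$.*

(b) *We have $w_{\mathbf e}(1)=1$ and $w_{\mathbf e}(PP')=w_{\mathbf e}(P)\,w_{\mathbf e}(P')$.*

(c) *If $\Omega$ is the curvature of any connection, then $P(\Omega)$ is closed and $w_{\mathbf e}(P)=\alpha[P(\Omega)]$.*

(d) *If $\mathbb Q\subseteq R$, then $w$ is the only family of maps which commutes with pullback of extensions and satisfies* (c) *for projective $Q$. The same holds for families defined only for $M=A$.*

We prove (a)–(c) here and (d) in the next section.

*Proof of* (a)–(c). Let $\mathbf e_\bullet$ be the functorial free resolution. Let $\mathcal W(\mathbf e_\bullet,M)$ be the total complex of the cosimplicial complex $W(\mathbf e_\bullet,M)$, with the Alexander-Whitney product. By Lemmas 2.3 and 2.4,
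$$\pi^*\colon C(Q_\bullet,M)\longrightarrow\mathcal W(\mathbf e_\bullet,M)$$
is a multiplicative quasi-isomorphism.

Given $P\in I^k(\mathbf e,M)$, its pullback $\epsilon^*P\in W^{0,k}(\mathbf e_0,M)$ is $D$-closed. Its simplicial coboundary vanishes because the two face maps $K_1\to K_0$ have the same composite with $\epsilon$. Define $w_{\mathbf e}(P)$ by
$$\pi^*w_{\mathbf e}(P)=[\epsilon^*P].\tag{3.2}$$
Everything is functorial, which gives (a). The map $P\mapsto\epsilon^*P$ is multiplicative, which gives (b).

Let $\omega$ be a connection. The map $L_\bullet\to L\times_QQ_\bullet$ is a degreewise surjective quasi-isomorphism, since $K_\bullet\to K$ is one. The normalized complex of $Q_\bullet$ is a non-negative complex of projective modules. By Dold-Kan, the simplicial $A$-linear map $x\mapsto(\omega\epsilon x,x)$ therefore lifts to a simplicial $A$-linear map $\omega_\bullet\colon Q_\bullet\to L_\bullet$.

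The $\omega_n$ are connections, compatible with all simplicial operators and with $\omega$. By Lemma 2.5 they define a chain map
$$\omega_\bullet^*\colon\mathcal W(\mathbf e_\bullet,M)\to C(Q_\bullet,M)$$
which is left inverse to $\pi^*$ and sends $\epsilon^*P$ to $\epsilon^*(P(\Omega))$. Since $\epsilon^*$ is injective on forms, $P(\Omega)$ is closed. Applying $\omega_\bullet^*$ to (3.2) gives (c). ∎

By the comparison at the end of Section 1, formula (3.2) holds for any free resolution of $\mathbf e$. Part (c) also shows that, over any ring, (0.2) is independent of the connection when $Q$ is projective.

In the following case no resolution is needed to compute $w$.

**Proposition 3.3.** *If $K$ and $L$ are free, then $\mathbb H^*(Q,M)\cong H^*W(\mathbf e,M)$, and $w_{\mathbf e}(P)$ corresponds to $[P]$.*

*Proof.* The maps $K_\bullet\to K$ and $L_\bullet\to L$ are homotopy equivalences of simplicial modules, and each $W^{i,j}$ is a functor of the pair of modules $(L,K)$. Hence $\epsilon^*\colon W(\mathbf e,M)\to\mathcal W(\mathbf e_\bullet,M)$ is a quasi-isomorphism. Now use (3.2). ∎

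## 4. A splitting principle

In this section $\mathbb Q\subseteq R$, and unadorned tensor products are over $\mathbb Q$.

**Theorem 4.1.** *There are a functor $T$ on $(R,A)$-Lie algebras and a natural surjection $TQ\to Q$ such that $TQ$ is projective and the induced map*
$$\mathbb H^*(Q,M)\longrightarrow\mathbb H^*(TQ,M)=H^*(\operatorname{Alt}_A(TQ,M))$$
*is an isomorphism for every $(A,Q)$-module $M$.*

The proof follows Lemma 4.5. Let $\mathcal D=\bigoplus\mathcal D^i$ be the de Rham algebra of $\mathbb Q[t_1,t_2,\dots]$. Let $\mathfrak w$ be the $\mathbb Q$-Lie algebra of finite sums $\sum f_j\partial_j$ with polynomial coefficients. It acts on $\mathcal D$ by Lie derivatives. We need a stable vanishing statement of a kind familiar from [3] and [4], and we include a direct proof.

**Lemma 4.2.** *We have $H_n(\mathfrak w,\mathbb Q)=0$ for $n>0$, and $H_*(\mathfrak w,\mathcal D^{i_1}\otimes\dots\otimes\mathcal D^{i_r})=0$ for $r\geq1$.*

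*Proof.* Let $N$ be the coefficient module, with $r=0$ in the first case. Let $z\in\Lambda\mathfrak w\otimes N$ be a cycle, of positive degree if $r=0$. For large $m$ it lies in $\Lambda\mathfrak b\otimes N$, where $\mathfrak b$ is the subalgebra of fields $\sum_{j\le m}f_j\partial_j$. Let $\mathfrak a$ be the abelian algebra spanned by the $\partial_j$ with $j>m$, and put $\mathcal O=\mathbb Q[t_j:j>m]$.

We claim that $H_*(\mathfrak a,\mathcal O^{\otimes s})=0$ for $s\ge1$. The chain complex is the union over $n$ of the tensor products of the two-term complexes
$$\partial_j\colon\mathbb Q[t_j]^{\otimes s}\to\mathbb Q[t_j]^{\otimes s},\qquad m<j\le m+n .$$
Each of these maps is a nonzero constant directional derivative on a polynomial ring, hence surjective. So the $n$-th tensor product has homology only in degree $n$, and the union is acyclic.

The algebra $\mathfrak a$ normalizes $\mathfrak b$. The chain complex of $\mathfrak a\ltimes\mathfrak b\subseteq\mathfrak w$ with coefficients in $N$ is the total complex of a double complex with columns $C_*(\mathfrak a,\Lambda^q\mathfrak b\otimes N)$. As $\mathfrak a$-modules, $\mathfrak b$ and the $\mathcal D^i$ are direct sums of copies of $\mathcal O$. Thus $\Lambda^q\mathfrak b\otimes N$ is a direct summand of a sum of copies of $\mathcal O^{\otimes(q+r)}$, and the $q$-th column is acyclic when $q+r>0$.

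For $r\geq1$ the total complex is therefore acyclic. For $r=0$ the columns with $q\ge1$ form an acyclic subcomplex containing $z$. In both cases $z$ is a boundary. ∎

We now construct $T$. Let $\mathfrak F=\mathfrak F(Q)$ be the normalized chain complex of $G_\bullet Q$, a projective resolution of the $A$-module $Q$. The Eilenberg-Zilber shuffle map makes it a differential graded Lie algebra over $R$ [12, I.4]. The shuffle formula gives
$$[x,ay]=a[x,y]+(\epsilon x)(a)\,y,$$
where $\epsilon\colon\mathfrak F\to Q$ is zero in positive degrees.

Give $\mathfrak F_i\otimes\mathcal D^j$ the degree $i-j$. Let $Z$ be the module of degree zero cycles of the differential graded Lie algebra $\mathfrak F\otimes\mathcal D$. The degree zero cycles of $Q\otimes\mathcal D$ are $Q\otimes1$. So $\epsilon$ induces a Lie morphism $\epsilon\colon Z\to Q$, which is onto because $\mathfrak F_0\otimes1\subseteq Z$. By the displayed formula, $Z$ is an $(R,A)$-Lie algebra acting on $A$ through $Q$.

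The algebra $\mathfrak w$ acts on $Z$ by $A$-linear derivations with values in $\ker\epsilon$. Let it act trivially on $A$, and form the transformation algebra of $(R\otimes\mathfrak w)\ltimes Z$. The kernel of $A\otimes_RZ\to Z$ is an ideal in it, because it is a $\mathfrak w$-stable ideal of $A\otimes_RZ$ which acts trivially on $A$. Define $TQ$ to be the quotient,
$$TQ=(A\otimes\mathfrak w)\oplus Z .$$
The map which is zero on $A\otimes\mathfrak w$ and $\epsilon$ on $Z$ is a natural surjection $TQ\to Q$ of $(R,A)$-Lie algebras.

We need two descriptions of $Z$, and both rest on one remark. Let $Y$ be a complex and let $U\to U'$ be an isomorphism, placed in degrees $n+1$ and $n$. Then the differential identifies $Y_{-n}\otimes U$ with the degree zero cycles of $Y\otimes(U\to U')$.

By the Poincaré lemma, $\mathcal D$ is the direct sum of $\mathbb Q$ and of complexes $B^j\xrightarrow{\cong}dB^j$ with $B^j\subseteq\mathcal D^j$. Hence, naturally in $Q$,
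$$TQ\cong(A\otimes\mathfrak w)\oplus\mathfrak F_0(Q)\oplus\bigoplus_{j\ge0}\mathfrak F_{j+1}(Q)\otimes B^j\tag{4.3}$$
as $A$-modules. In particular $TQ$ is projective.

If $Q$ itself is projective, then $\mathfrak F$ is the direct sum of $Q$ and of complexes $V_i\xrightarrow{\mathrm{id}}V_i$ of $A$-modules in degrees $i+1$ and $i$. In that case
$$Z\cong Q\oplus\bigoplus_{i\ge0}V_i\otimes\mathcal D^i .\tag{4.4}$$
This isomorphism is $A$-linear and $\mathfrak w$-equivariant, with trivial action on $Q$ and on the $V_i$. Under it, $\epsilon$ is the projection to $Q$.

**Lemma 4.5.** *If $Q$ is projective, $\operatorname{Alt}_A(Q,M)\to\operatorname{Alt}_A(TQ,M)$ is a quasi-isomorphism.*

*Proof.* Evaluation on arguments from $1\otimes\mathfrak w$ and $Z$ identifies $\operatorname{Alt}_A(TQ,M)$ with the total complex of $C^*(\mathfrak w,\operatorname{Alt}^*_A(Z,M))$. So it suffices to show that
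$$\operatorname{Alt}^n_A(Q,M)\to C^*(\mathfrak w,\operatorname{Hom}_A(\Lambda^n_AZ,M))$$
is a quasi-isomorphism for each $n$.

Exterior powers are direct summands of tensor powers. By (4.4), therefore, $\Lambda_A^nZ=\Lambda^n_AQ\oplus X$, where $X$ is a direct summand of a sum of modules $V\otimes N$. Here $V$ is an $A$-module with trivial $\mathfrak w$-action, and $N=\mathcal D^{i_1}\otimes\dots\otimes\mathcal D^{i_r}$ with $r\ge1$. Now
$$C^*(\mathfrak w,\operatorname{Hom}_A(V\otimes N,M))=\operatorname{Hom}_{\mathbb Q}\bigl(C_*(\mathfrak w,N),\operatorname{Hom}_A(V,M)\bigr).$$
By Lemma 4.2, $X$ contributes no cohomology. The same formula with $N=\mathbb Q$ shows that $\Lambda^n_AQ$ contributes exactly $\operatorname{Alt}^n_A(Q,M)$, in degree zero. ∎

*Proof of Theorem 4.1.* The functor $G_i$ factors through sets over $\operatorname{Der}_R(A)$, where $G_\bullet Q\to Q$ has an extra degeneracy. Hence $G_i(G_\bullet Q)\to G_iQ$ is a resolution. The functor $\mathfrak F_i$ is a natural direct summand of $G_i$. So (4.3) shows that $T(G_\bullet Q)\to TQ$ is a resolution.

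By Lemma 1.1, the map in the theorem is the one induced by
$$C(G_\bullet Q,M)\to C(T(G_\bullet Q),M).$$
This is a quasi-isomorphism by Lemma 4.5, applied in each simplicial degree. ∎

*Proof of Theorem* 3.1(d). Let $w'$ be another such family. The pullback of $\mathbf e$ to $TQ$ has a connection, with curvature $\Omega$, say. Both $w_{\mathbf e}(P)$ and $w'_{\mathbf e}(P)$ pull back to $\alpha[P(\Omega)]$. By Theorem 4.1 they are equal. ∎

The target, too, is determined by the classical theory.

**Corollary 4.6.** *$\mathbb H^*(Q,M)$ is the inverse limit of the groups $H^*(\operatorname{Alt}_A(S,M))$, taken over all morphisms $S\to Q$ with $S$ projective.*

*Proof.* Given a compatible family $(c_S)$, let $c\in\mathbb H^*(Q,M)$ be the unique class which pulls back to $c_{TQ}$. For $f\colon S\to Q$, the map $TS\to Q$ factors through $TQ$. So $f^*c$ and $c_S$ both pull back to $c_{TS}$. They are equal by Theorem 4.1, applied to $S$. ∎

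## 5. Examples

**(1) Rotations.** Let $R\neq0$ and $A=R[x_1,x_2,x_3]$. Let $\mathfrak g$ have basis $e_1,e_2,e_3$, with $[e_i,e_j]=\sum\epsilon_{ijk}e_k$ and $e_i(x_j)=\sum\epsilon_{ijk}x_k$. Put $L=A\otimes_R\mathfrak g$. The element $v=\sum x_ie_i$ acts trivially on $A$ and commutes with the $e_j$. So $K=Av$ is an ideal, and $Q=L/K$ is the module of vector fields generated by the rotations. The linear form $u$ on $K$ with $u(v)=1$ is invariant.

*All powers of $c=w_{\mathbf e}(u)\in\mathbb H^2(Q,A)$ are nonzero.* To see this, pass to $M=A/(x_1,x_2,x_3)$ and apply Proposition 3.3. On $W(\mathbf e,M)$ we have $\delta=u\,\iota(v)=0$. Hence the nonzero element $u^k\in W^{0,k}$ is not a coboundary.

Since $Q$ has three generators, $\operatorname{Alt}^4_A(Q,A)=0$, and $c^2$ is not in the image of $\alpha$. For $R=\mathbb Q$, Theorem 3.1(d) now shows that the classical map has no natural extension with values in $H^*(\operatorname{Alt}_A(-,A))$.

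For $R=\mathbb F_p$, the $p$-th power of any $A$-valued 2-form is $p!$ times a Pfaffian and so vanishes. Thus $c^p\ne0$ pulls back to zero on every projective algebra over $Q$. Theorem 4.1 and Corollary 4.6 therefore fail in characteristic $p$.

**(2) Rinehart's cohomology does not suffice.** Let $R=\mathbb Q$ and $A=\mathbb Q[a,b,c]/(a,b,c)^2$. Let $L$ have $\mathbb Q$-basis $x,y,z,v$, with
$$[x,y]=z,\qquad x(a)=b,\quad y(a)=c,\qquad az=cx=v,\quad by=-v .$$
All other brackets of basis elements, actions on $a,b,c$, and products with $a,b,c$ are zero.

The map $\rho$ is an $A$-linear Lie morphism. The Leibniz rule reduces to $a[s,s']+s(a)s'=0$ for basis elements $s,s'$, and the only cases with nonzero terms are $az+by=0$ and $-az+cx=0$. So $L$ is an $(R,A)$-Lie algebra. Take $K=\mathbb Qv$, $Q=L/K$, and the invariant form $\xi\colon K\to A$ with $\xi(v)=b$.

*The class $w_{\mathbf e}(\xi)$ is not in the image of $\beta$.* Otherwise it would vanish after embedding $A$ in an injective $(A,Q)$-module $M$. Then $\epsilon^*\xi$ would be the coboundary of some
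$$(\phi,m)\in W^{1,0}(\mathbf e_0,M)\oplus W^{0,0}(\mathbf e_1,M).$$
The component of this equation in simplicial degree 2 gives $m=0$. The component in simplicial degree 1 shows that $\phi$ descends to $L$. The component in simplicial degree 0 gives $d\phi=0$ and $\phi|_K=\xi$. Since $ax=ay=0$, we obtain the contradiction
$$b=\phi(v)=a\,\phi[x,y]=(ax)\phi(y)-(ay)\phi(x)=0 .$$
By Theorem 3.1(d), the classical map has no natural extension with values in $\operatorname{Ext}^*_{U(A,-)}(A,A)$.

**(3) The map (0.2) can depend on the connection.** Let $S=\mathbb Q[z_{ij}:1\le i<j\le5]$. Let $R=A\subseteq S$ be the graded subring with $A_0=\mathbb Z$ and $A_1=\bigoplus\mathbb Zz_{ij}$, with $A_2$ spanned over $\mathbb Z$ by the $z_{ij}z_{kl}$ and the $z_{ij}^2/2$, and with $A_n=S_n$ for $n\ge3$. Put $J=A_{\ge1}$.

The degree 2 part of $J\otimes_AJ$ is $A_1\otimes_{\mathbb Z}A_1$. Hence multiplication $J\otimes_AJ\to A$ sends symmetric tensors into $2A$. Let $P$ be half of this map, an $A$-linear form on the symmetric tensors.

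Let $Q=A^5\oplus J$, with $J$ central and $[e_i,e_j]=z_{ij}\in J$ for $i<j$. Let $L=Q\times J$ be the trivial extension with abelian kernel $K=J$. Then $P$ is invariant, and the flat connection gives the form $0$.

Let $\eta\colon Q\to J$ be the projection. The connection $x\mapsto(x,-\eta x)$ has curvature $\Omega(e_i,e_j)=z_{ij}$, so
$$P(\Omega)(e_i,e_j,e_k,e_l)=z_{ij}z_{kl}-z_{ik}z_{jl}+z_{il}z_{jk}\qquad(i<j<k<l).$$

*This form is not exact in $\operatorname{Alt}_A(Q,A)$.* Suppose it equals $d\theta$. The $A$-linear map $\theta(-,e_k,e_l)\colon J\to A$ extends to an $S$-linear map $S_{\geq1}\to S$. By unique factorization it is multiplication by a polynomial $h_{kl}$. Since $h_{kl}z_{ij}\in A$, the coefficient $\lambda_{kl}$ of $z_{kl}$ in $h_{kl}$ is an integer.

Now $d\theta(e_i,e_j,e_k,e_l)$ is the sum of six terms of the form $\pm z_{ij}h_{kl}$. Comparing coefficients of $z_{ij}z_{kl}$ shows that $\lambda_{ij}+\lambda_{kl}$ is odd whenever $\{i,j\}$ and $\{k,l\}$ are disjoint. This is impossible along the cycle $12,\,34,\,15,\,23,\,45$ of length five.

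The classical transgression argument excludes this phenomenon when $\mathbb Q\subseteq R$. The geometric applications in [5] are therefore unaffected.

**(4) Uniqueness fails in characteristic $p$.** Let $R=A=\mathbb F_p[\varepsilon]/(\varepsilon^2)$. *There is a family $w'\ne w$ which satisfies* (a), (b) *and* (c) *of Theorem* 3.1.

*An auxiliary class.* Given $\mathbf e$, put $y^\circ=\varepsilon\gamma_p(y)\in\Gamma^pK$ for those $y\in K$ with $\varepsilon y=0$. For $0<i<p$ we have $\varepsilon\gamma_i(y)=\varepsilon y^i/i!=0$. Hence $y^\circ$ is $L$-invariant, primitive for the diagonal, and additive in $y$. It vanishes for $y\in\varepsilon K$. The elements $y^\circ$ form a submodule $V\subseteq\Gamma^pK$ with trivial action and with $\varepsilon V=0$.

Consider the extension $\mathbf f\colon0\to N\to F\to Q\to0$ with $F=GQ$, and an $A$-linear lift $\sigma\colon F\to L$. The map
$$N\cap\varepsilon F\to V,\qquad n\mapsto(\sigma n)^\circ,$$
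is independent of $\sigma$ and kills $\varepsilon N$. Extend it to a linear map $\mu\colon N\to N/\varepsilon N\to V$.

Modulo products of elements of positive degree, $\Gamma^p_{\mathbb F_p}(N/\varepsilon N)$ is $N/\varepsilon N$. So there is a polynomial $\hat\mu$ with $\hat\mu(\gamma_p(n))=\mu(n)$ which kills such products. It is invariant, since the action of $F$ takes values in products. Put
$$\chi_{\mathbf e}=w_{\mathbf f}(\hat\mu)\in\mathbb H^{2p}(Q,V).$$

This class does not depend on $\mu$. Two choices differ by a map $\nu$ on $N/(N\cap\varepsilon F)\subseteq F/\varepsilon F$, and such a map extends to $F$. Write the extension as a pointwise finite sum $\sum\psi_jv_j$ with $\psi_j\in F^*$ and $v_j\in V$, and pull the $\psi_j$ back to $\mathbf f_0$. In characteristic $p$,
$$(D\psi_j)^p=(d\psi_j)^p+(\delta\psi_j)^p=(\delta\psi_j)^p .$$
Hence $\epsilon^*\hat\nu=D\sum\psi_j(D\psi_j)^{p-1}v_j$. The sum has zero simplicial coboundary because the $\psi_j$ come from $F$. So $w_{\mathbf f}(\hat\nu)=0$.

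The same argument shows that $\chi_{\mathbf e}$ is natural in $\mathbf e$. If $\mathbf e$ has a connection, we may choose $\sigma$ to kill $N$, and then $\chi_{\mathbf e}=0$.

*The family $w'$.* For $P\in I^k(\mathbf e,M)$ define $P^\flat\in I^{k-p}(\mathbf e,\operatorname{Hom}_A(V,\varepsilon M))$ by $P^\flat(z)(v)=P(vz)$, with $P^\flat=0$ for $k<p$. Using the evaluation pairing, put
$$\tau(P)=w_{\mathbf e}(P^\flat)\,\chi_{\mathbf e},\qquad w'_{\mathbf e}(P)=w_{\mathbf e}(P)+\tau(P).$$
Then $w'$ satisfies (a) and (c).

By the universal property of $GQ$ we may choose $\sigma$ to be a morphism $\mathbf f\to\mathbf e$. Then $\tau(P)=w_{\mathbf f}(\sigma^*P^\flat\cdot\hat\mu)$, so products can be computed in the commutative algebra of polynomials on $N$. Since $V$ consists of primitive elements,
$$\tau(PP')=\tau(P)\,w_{\mathbf e}(P')+w_{\mathbf e}(P)\,\tau(P').$$
Since $\varepsilon^2=0$, we also have $\tau(P)\tau(P')=0$. Thus $w'$ satisfies (b).

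*The two families differ.* Take for $\mathbf e$ the extension $0\to\varepsilon A\to A\to\mathbb F_p\to0$ with zero brackets, and let $y=\varepsilon\in K$. The module $\Gamma^pK$ is generated by $\gamma_p(y)$, with annihilator generated by the $\binom pi\varepsilon^i$ for $1\le i\le p$. These all vanish, so there is $P\in I^p(\mathbf e,A)$ with $P(\gamma_p(y))=1$. We may take $\mu(n)=(\sigma n)^\circ$ on all of $N$, and then $\tau(P)=w_{\mathbf e}(\varepsilon P)$.

Compute this class with a free resolution $\mathbf e_\bullet$ having zero brackets; one exists by the horseshoe lemma and Dold-Kan. Then $D=\delta$ preserves $i+j$, and we may restrict to the summand $i+j=p$. Since $L_\bullet$ is homotopy equivalent to $A$, the terms with $i\ge2$ form an acyclic quotient complex.

If $\varepsilon P$ were a coboundary, it would thus be one in the subcomplex $i\le1$. It would then equal $\delta g$ for some $g\in W^{1,p-1}(\mathbf e_0,A)$ with zero simplicial coboundary. Such a $g$ descends to $L\otimes_A\Gamma^{p-1}K$, and we get
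$$\varepsilon=(\delta g)(\gamma_p(y))=g(y\otimes\gamma_{p-1}(y))=g(1\otimes\varepsilon\gamma_{p-1}(y))=0 .$$
This is a contradiction, so $w'_{\mathbf e}(P)\neq w_{\mathbf e}(P)$.
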